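\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{The Domination Game:\\
A Short Proof of the 3/5 Conjecture on Isolate-Free Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{domination game}, Dominator and Staller take turns picking vertices of a graph, each of which must dominate a new vertex, until the whole graph is dominated. Dominator wants a short game and Staller a long one. Kinnersley, West and Zamani conjectured that on an isolate-free $n$-vertex forest Dominator can finish within $3n/5$ moves if he starts, and within $(3n+2)/5$ moves if Staller starts. This was proved by Marcus and Peleg, and later for all isolate-free graphs by Versteegen. We give a short, self-contained proof for forests. It uses a single value function, with discounts for three small subtrees, and an argument modulo $5$ that severely restricts Staller's replies in a minimal counterexample.
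\end{abstract}

\section{Introduction}

The \emph{domination game} of Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR} models situations such as the following.

{\em A village is installing street lamps. A lamp lights its own junction and the adjacent ones. The accountant and the lamp supplier choose sites in turn, and every new lamp must light a junction that is still dark. How many lamps should the accountant budget for?}

\paragraph{The problem.}
Let $G$ be an \emph{isolate-free} graph, i.e., one without isolated vertices. A vertex $v$ \emph{dominates} its closed neighborhood $\Gamma[v]$. Two players, \emph{Dominator} and \emph{Staller}, alternately play vertices, and each move must dominate a vertex not dominated before. The game is over when no such move is left. Dominator minimizes the number of moves and Staller maximizes it. The length of an optimally played game is $\gamma_D(G)$ if Dominator starts and $\gamma_S(G)$ if Staller starts. We prove the following statement, conjectured in \cite{KWZ}.

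\begin{theorem}\label{thm:main}
Every isolate-free forest $G$ on $n$ vertices satisfies $\gamma_D(G)\le 3n/5$ and $\gamma_S(G)\le (3n+2)/5$.
\end{theorem}

\paragraph{Previous approaches.}
Kinnersley, West and Zamani \cite{KWZ} settled the case of caterpillar forests. Bujt\'as \cite{Buj} introduced the method of assigning points to vertices and handled forests with no two leaves at distance $4$. Schmidt \cite{Sch} extended her result to a larger class.

Theorem \ref{thm:main} is due to Marcus and Peleg \cite{MP}. Their strategy maintains a compressed copy of the forest and a decomposition of it into boxes of several types, and the analysis goes through the moves in each type of box. Versteegen \cite{Ver} proved the bounds for all isolate-free graphs, using six colors and a strategy in eleven phases.

\paragraph{Motivating example.}
In \cite{Buj}, an undominated vertex is worth $3$ points, and a dominated vertex with an undominated neighbor is worth $2$. Every move then lowers the total by at least $3$, so it would suffice for Dominator to lower it by $7$ in each of his turns. This is not always possible. A five-vertex path with only its center dominated is worth $14$ points, yet it takes three moves. Hence some dominated vertices must keep their $3$ points, and the difficulty lies in deciding which.

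\paragraph{Our contributions.}
We let all dominated vertices keep their $3$ points, except at the top of three specific subtrees and in two-vertex components. We then examine a minimal counterexample to the resulting bound. Since the length of a game is an integer, a move gaining $6$ points determines the total value modulo $5$. It also forces a reply by Staller that gains exactly $3$ points and leaves every component with value divisible by $5$. These constraints cannot be met near the leaves. No phases or decompositions are needed, and nothing has to be maintained during the game.

Several ingredients come from earlier work. The colors and the count $7+3$ are from \cite{Buj}. Lemma \ref{lem:basic}(a) is the Continuation Principle of \cite{KWZ}. Lemma \ref{lem:basic}(b) is a standard inequality for sums of games \cite{Mil}, and passes were used in the domination game in \cite{DKR,Ver}. The replacement in Lemma \ref{lem:triplet} is from \cite{MP}, and our proof of it follows \cite{Ver}. Two of our three subtrees occur among the dispensible boxes of \cite{MP}, and the move that creates the smallest one is also used in \cite{Sch}. We prove everything we use. To our knowledge, the divisibility argument (Lemma \ref{lem:reply}) is new.

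Section \ref{sec:prelim} collects basic facts, Section \ref{sec:value} defines the value function, and Section \ref{sec:analysis} proves the bound.

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Positions.}
A \emph{position} $P$ is a forest whose vertices are \emph{white} (undominated) or \emph{blue} (dominated), with no isolated white vertex. Playing $v$ colors $\Gamma[v]$ blue and yields the position $P[v]$. The move is \emph{legal} if some color changes.

We allow Staller to pass, and passes are not counted as moves. Let $D(P)$ and $S(P)$ be the optimal game lengths when Dominator, respectively Staller, starts. Both are $0$ if $P$ has no white vertex, and otherwise
\[
D(P)=1+\min_v S(P[v]),\qquad
S(P)=\max\bigl\{D(P),\ 1+\max_v D(P[v])\bigr\},
\]
where $v$ ranges over the legal moves. The option of passing cannot hurt Staller, so $\gamma_D(G)\le D(G)$ and $\gamma_S(G)\le S(G)$ for an all-white forest $G$. Since $D\le S$, the inequality $D(P)\le 1+S(P[v])$ also holds for illegal $v$. We may therefore let Dominator play any vertex. The disjoint union of positions $A$ and $B$ is written $A+B$.

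\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(a)]
\item Recoloring white vertices blue increases neither $D$ nor $S$.
\item $D(A+B)\le D(A)+S(B)$ and $S(A+B)\le S(A)+S(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are by induction on the number of white vertices.

(a) Let $P'$ arise from $P$ by the recoloring. If $v$ is optimal for Dominator in $P$, then $D(P')\le 1+S(P'[v])\le 1+S(P[v])=D(P)$. Every legal move $w$ in $P'$ is legal in $P$ and has $D(P'[w])\le D(P[w])$. Thus $S(P')\le S(P)$.

(b) If $A$ has no white vertex, the first inequality reads $D(B)\le S(B)$. Otherwise an optimal move $v$ in $A$ gives $D(A+B)\le 1+S(A[v])+S(B)=D(A)+S(B)$. For the second inequality, a pass is covered by the first. A move $w$, say in $A$, gives $1+D(A[w]+B)\le 1+D(A[w])+S(B)\le S(A)+S(B)$.
\end{proof}

\begin{observation}\label{obs:path}
If $P$ is a path on four or five vertices with a blue end, then $S(P)\le 2$.
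\end{observation}
\begin{proof}
After any move by Staller, the white vertices lie among three consecutive vertices, and Dominator finishes at once. If she passes, he plays the neighbor of the other end, leaving at most one white vertex.
\end{proof}

\paragraph{Triplets.}
A \emph{tail} of $u$ consists of a white neighbor $x$ of $u$ of degree $2$, together with its other neighbor, which must be white and of degree $1$.

\begin{lemma}\label{lem:triplet}
Suppose $u$ has three tails in $P$. Let $P'$ be obtained by deleting them and attaching one new white vertex $\lambda$ to $u$. Then $D(P)\le D(P')+3$.
\end{lemma}
\begin{proof}
Dominator imagines a game on $P'$, plays it optimally, and copies his moves to $P$. By Lemma \ref{lem:basic}(a) he never needs to play $\lambda$, since $u$ is at least as good. He handles Staller's turns as follows.
\begin{itemize}
\item A move outside the three tails is copied to $P'$. It is legal there: either it is $u$, which dominates $\lambda$, or it dominates a new vertex outside the tails, and that vertex is still white in the imagined game.
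\item A move in a tail while $u$ is white is answered by playing the neighbor of $u$ in another tail. The imagined game does not change.
\item Any other move in a tail, or a pass, counts as a pass in $P'$.
\end{itemize}
When the imagined game is over, $u$ has been played, and Dominator plays in the unfinished tails.

A move in a tail dominates both of its vertices. After the first such move, $u$ is blue whenever it is Staller's turn. So each tail receives at most one move, and all other moves belong to the imagined game.
\end{proof}

\paragraph{Removing vertices and edges.}
Blue vertices of degree $1$ with the same neighbor are called \emph{twins}. Playing one twin has the same effect as playing another. Hence $D$ and $S$ are unchanged if we delete all edges with two blue ends, then all isolated vertices, and then all but one vertex from each set of twins. The result is a \emph{reduced} position, in which every vertex is a legal move.

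From now on, $P[v_1,\dots,v_k]$ denotes the reduced position obtained by playing $v_1,\dots,v_k$ in $P$. Up to isomorphism, it does not depend on the order of the moves or on which twins are kept. We say that the moves \emph{remove} the vertices of $P$ that are missing from it. In particular, played vertices are removed.

\section{The value function}\label{sec:value}

\subsection{Cheap vertices}

In a rooted tree, a \emph{leaf} is a vertex without children. The \emph{branch} of a vertex consists of the vertex and all its descendants.

\begin{definition}
Consider a reduced position that is a rooted tree.
\begin{itemize}
\item A \emph{plain stem} is a white vertex whose only child is a white leaf.
\item A \emph{hook} is a blue vertex whose only child is a plain stem.
\item A \emph{loaded stem} is a white vertex with exactly two children, a white leaf and a hook.
\item A blue vertex is \emph{cheap} if its children are exactly one plain stem, or exactly one loaded stem, or exactly one of each.
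\end{itemize}
A \emph{stem} is a plain or a loaded stem. A \emph{gadget} is the branch of a cheap vertex that has no cheap ancestor.
\end{definition}

The three possible gadgets are shown in Figure \ref{fig:gadgets}. We call the three-vertex one \emph{small}. Every blue vertex of a gadget is cheap.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.65cm,
  wh/.style={circle,draw,fill=white,inner sep=2.2pt},
  bl/.style={circle,draw,fill=black,inner sep=2.2pt}]
\draw (0,0)--(2,0);
\draw (4,0)--(8,0) (5,0)--(5,-1);
\draw (10,0)--(14,0) (11,0)--(11,-1) (10,0)--(10,-2);
\foreach \i in {0,4,6,10,12} \node[bl] at (\i,0) {};
\foreach \i in {1,2,5,7,8,11,13,14} \node[wh] at (\i,0) {};
\foreach \i in {5,10,11} \node[wh] at (\i,-1) {};
\node[wh] at (10,-2) {};
\foreach \i in {0,4,10} \node at (\i,0.6) {$r$};
\end{tikzpicture}
\caption{\sf The three gadgets, each drawn as the branch of $r$. Filled vertices are blue.}
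\label{fig:gadgets}
\end{figure}

\begin{definition}
Let $C$ be a component of a reduced position. Let $k(C)$ be the largest number of cheap vertices over all choices of a blue root of $C$, with $k(C)=0$ if $C$ is all white. The \emph{value} of $C$ is
\[
p(C)=\begin{cases}5&\text{if }|C|=2,\\ 3|C|-k(C)&\text{otherwise.}\end{cases}
\]
The value of a reduced position is the sum of the values of its components.
\end{definition}

A gadget that forms a component by itself has value $8$, $16$ or $22$. An all-white isolate-free forest on $n$ vertices is reduced and has value at most $3n$. Therefore Theorem \ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:value}
Every reduced position $P$ satisfies $5D(P)\le p(P)$ and $5S(P)\le p(P)+2$.
\end{theorem}

\subsection{Gain}\label{sub:gain}

Let $T$ be a connected reduced position with at least three vertices. If $T$ has a blue vertex, we root it at a blue vertex attaining $k(T)$. If $T$ is all white, any root may be used. The \emph{gain} of a sequence of moves is
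\[
g(v_1,\dots,v_k)=p(T)-p(T[v_1,\dots,v_k]).
\]
We root each component of $T[v_1,\dots,v_k]$ at its \emph{top}, the vertex closest to the root of $T$. Among twins we always keep one closest to the root. A surviving vertex then loses the edge to its parent only if both are blue. Hence \emph{every top other than the root of $T$ is blue}.

\begin{lemma}\label{lem:count}
The gain $g(v_1,\dots,v_k)$ is at least the sum of the following terms:
\begin{itemize}
\item $+3$ for each removed vertex;
\item $+1$ for each two-vertex component of $T[v_1,\dots,v_k]$;
\item $+1$ for each vertex that becomes cheap in a component with a blue top;
\item $-1$ for each cheap vertex of $T$ whose branch contains some $v_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r$ be a cheap vertex of $T$ whose branch contains no $v_i$. Only $r$ can have a neighbor outside this branch, $r$ is already blue, and the branch has no blue leaf. So the branch is unchanged and $r$ stays cheap. Its component has a blue top, because the root of $T$ is blue whenever $T$ has a cheap vertex. Now bound the value of each component by using its top as the root if the top is blue, and by counting no cheap vertices otherwise.
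\end{proof}

All lower bounds on gains below come from Lemma \ref{lem:count}, unless stated otherwise.

\section{Analysis}\label{sec:analysis}

\subsection{Staller moves}

\begin{lemma}\label{lem:three}
If $w$ is a vertex of a reduced position $P$, then $p(P[w])\le p(P)-3$.
\end{lemma}
\begin{proof}
We may assume that $P$ is connected. If $|P|=2$, the move gains $5$. Otherwise root $P$ as in Section \ref{sub:gain}. If $w$ lies in no gadget, its removal gains $3$. If $w$ lies in a gadget, then it lies in the branches of at most two cheap vertices, and there are two cases.

If $w$ is white, it is a stem or the leaf of a stem. All other neighbors of this stem are blue, so both the stem and its leaf are removed. The gain is at least $6-2=4$.

If $w$ is blue, let $r$ be any cheap vertex whose branch contains $w$. Then $w$ dominates a stem that is a child of $r$, and this stem and its leaf become a two-vertex component. So every term $-1$ is offset by its own term $+1$, and the gain is at least $3$.
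\end{proof}

\subsection{Properties of a minimal counterexample}

By Lemma \ref{lem:three} and the recursion for $S$, the second inequality of Theorem \ref{thm:value} holds for $P$ once the first holds for $P$ and for all reduced positions with fewer vertices. Suppose, then, that the first inequality fails. Choose a reduced position $T$ with
\[
5D(T)\ge p(T)+1
\]
that has the fewest vertices and, subject to that, the fewest blue vertices. Both inequalities hold for all reduced positions with fewer vertices than $T$.

\begin{claim}
$T$ is connected and has at least three vertices.
\end{claim}
\begin{proof}
Suppose $T=A+B$ with $A$ and $B$ nonempty. If $S(A)=D(A)$, then $5D(T)\le 5S(A)+5D(B)\le p(T)$. Otherwise $5D(A)\le 5S(A)-5\le p(A)-3$, and $5D(T)\le 5D(A)+5S(B)\le p(T)-1$. Both are impossible. A two-vertex position has $D=1$ and value $5$.
\end{proof}

Root $T$ as in Section \ref{sub:gain}. From now on, gains refer to $T$.

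\begin{claim}\label{cl:normal}
Every blue vertex other than the root is cheap, and no vertex has three plain stems among its children.
\end{claim}
\begin{proof}
A blue vertex that is neither cheap nor the root lies in no gadget. Recoloring it white keeps the position reduced and keeps all cheap vertices cheap, so the value does not increase. By Lemma \ref{lem:basic}(a), this gives a counterexample with fewer blue vertices.

A vertex with three plain stems as children also lies in no gadget. Apply Lemma \ref{lem:triplet} to it. The resulting position $T'$ is reduced, has five vertices fewer, and retains the root and all cheap vertices. Thus $5D(T)\le p(T')+15\le p(T)$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:reply}
Let $x$ be a vertex of $T$.
\begin{enumerate}[(a)]
\item If $T[x]=A+B$, then $g(x)+p(A)-5S(A)\le 6$. In particular, $g(x)\le 6$.
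\item If $g(x)=6$, then $p(T)\equiv 4\pmod 5$, and $T[x]$ has a vertex $w$, called the \emph{reply} to $x$, such that
\begin{enumerate}[(i)]
\item $g(x,w)=9$;
\item $g(x,w,v)\le 16$ for every vertex $v$ of $T$;
\item the value of every component of $T[x,w]$ is divisible by $5$.
\end{enumerate}
\item If $g(x)=6$, then at most one component of $T[x]$ is a gadget, and any such gadget is small.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have
\[
p(T)+1\le 5D(T)\le 5+5S(A)+5S(B)\le 5S(A)+p(B)+7 .
\]
Substitute $p(B)=p(T)-g(x)-p(A)$. Taking $A$ empty gives $g(x)\le 6$.

(b) If $g(x)=6$ and $A$ is empty, then equality holds throughout the display. So $p(T)\equiv4\pmod 5$ and $5S(T[x])=p(T[x])+2$. Since $5D(T[x])\le p(T[x])$, this value of $S$ is attained by a move $w$ and not by a pass. Hence $5D(T[x,w])=p(T)-9$. On the other hand, $5D(T[x,w])\le p(T[x,w])\le p(T)-9$ by Lemma \ref{lem:three}. Therefore
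\begin{equation}\label{eq:tight}
5D(T[x,w])=p(T[x,w])=p(T)-9,
\end{equation}
which proves (i). Part (ii) follows from
\[
p(T)-9=5D(T[x,w])\le 5+5S(T[x,w,v])\le p(T[x,w,v])+7 .
\]

For (iii), suppose $T[x,w]=A+B$, where $5$ does not divide $p(A)$. By \eqref{eq:tight}, $5$ divides $p(A)+p(B)$. So one of the two values, say $p(A)$, is congruent to $1$ or $2$ modulo $5$. Then $5S(A)\le p(A)+2$ implies $5S(A)<p(A)$. This gives $5D(A+B)\le 5S(A)+5D(B)<p(A+B)$, contradicting \eqref{eq:tight}.

(c) By (iii), every component of $T[x]$ that does not contain $w$ has value divisible by $5$. The one containing $w$ thus has value congruent to $p(T)-6\equiv3$. The gadgets have values $8$, $16$ and $22$.
\end{proof}

The root of $T$ is not cheap. Otherwise $T$ is a gadget, and we play a child of the root, choosing a loaded stem if there is one. In the first two gadgets this gains $8$. In the third it gains $6$ and leaves two small gadgets. Each outcome contradicts Lemma \ref{lem:reply}.

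The vertices outside the gadgets therefore form a subtree containing the root, which we call the \emph{trunk}. By Claim \ref{cl:normal}, all trunk vertices other than the root are white. No gadget is attached to the root, since gadgets exist only when the root is blue. Moves in the trunk remove no gadget vertex and produce no term $-1$ in Lemma \ref{lem:count}. When a trunk vertex is dominated, each gadget attached to it becomes a component, and we say that the gadget is \emph{freed}.

\begin{claim}\label{cl:five}
Let $x$ and $v$ be trunk vertices with $g(x)=6$. Given five vertices that are removed by playing $x$ and $v$, the reply to $x$ is one of them.
\end{claim}
\begin{proof}
Suppose the reply $w$ is not one of the five. If $w$ is a vertex of $T[x,v]$, then $g(x,v,w)\ge 15+3$ by Lemma \ref{lem:three}. Otherwise $w$ is a sixth removed trunk vertex, and again $g(x,v,w)\ge18$. The order of the moves is irrelevant, so this contradicts Lemma \ref{lem:reply}(b)(ii).
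\end{proof}

\subsection{Dominator moves}

The \emph{height} of a trunk vertex is the number of edges on a longest downward path from it within the trunk. The root has height at least $1$. We work upward through the heights $1$, $2$ and $3$.

\begin{claim}\label{cl:h1}
A trunk vertex $b$ of height $1$ is a stem and is not the root.
\end{claim}
\begin{proof}
Playing $b$ removes $b$ and all its trunk children. As $g(b)\le6$, there is exactly one trunk child $c$, and $g(b)=6$. The move frees all gadgets attached to $b$ or $c$. By Lemma \ref{lem:reply}(c), there is at most one of these, and it is small.

Suppose it is attached to $c$. Then the branch of $b$ is a five-vertex path with a hook in the middle. Let $A$ be this path with $b$ colored blue. Then $p(A)=14$, and $S(A)\le2$ by Observation \ref{obs:path}. If $b$ is the root, then $T=A$, which is not a counterexample. Otherwise, playing the parent of $b$ gains at least $3$ and leaves $A$ as a component. Since $3+14-10=7$, this contradicts Lemma \ref{lem:reply}(a).

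So $c$ is a white leaf. If $b$ were the root, $T$ would have only two vertices. Hence $b$ is white, and it is a plain or a loaded stem.
\end{proof}

\begin{claim}\label{cl:h2}
A trunk vertex $a$ of height $2$ has exactly one trunk child and is not the root.
\end{claim}
\begin{proof}
Playing $a$ turns each stem among its children, together with its leaf, into a two-vertex component. If $a$ also had a trunk child of height $0$, that child would be removed and $g(a)\ge7$. So all trunk children of $a$ are stems. By Claim \ref{cl:normal}, at most two of them are plain.

If there are at least three stems and at least two are loaded, then playing $a$ gains at least $6$ and frees two gadgets, contrary to Lemma \ref{lem:reply}. So if $a$ has more than one stem, it has either exactly two, or two plain stems and one loaded stem. Let $x$ be one of them, plain if possible. Playing $x$ removes $x$ and its leaf, frees the gadgets attached to $a$, and makes $a$ cheap. If the root is blue, then $g(x)\ge7$, which is impossible.

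If the root is white, then $T$ is all white, $a$ has exactly two plain stems, and $g(x)=6$. We show that the reply $w$ to $x$ has $g(x,w)\ge10$, a contradiction.
\begin{itemize}
\item If $w=a$, three vertices are removed and a two-vertex component appears.
\item If $w$ is the other stem or its leaf, four vertices are removed.
\item If $w$ is outside the branch of $a$, root the all-white tree $T$ at $w$ instead. This does not change the branch of $a$. Playing $x$ and $w$ then removes at least three vertices and makes $a$ cheap, and all tops are blue.
\end{itemize}

Thus $a$ has exactly one trunk child. If $a$ were the root, playing this child would remove three vertices.
\end{proof}

Consequently, a trunk vertex $z$ of height $1$ or $2$ has exactly one trunk vertex of height $1$ in its branch. We call it \emph{the stem of $z$}.

\begin{observation}\label{obs:sibling}
Let $z$ be a trunk vertex of height $1$ or $2$, and let $x$ be its stem. Suppose moves outside the branch of $z$ have turned a sibling $t$ of $z$ into a blue leaf. Then playing $x$ removes $x$, its leaf and $t$.
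\end{observation}
\begin{proof}
If $x=z$, the parent of $t$ is dominated, so $t$ becomes isolated. Otherwise $z$ becomes a twin of $t$, and we discard $t$.
\end{proof}

\begin{claim}\label{cl:h3}
A trunk vertex $u$ of height $3$ has exactly one trunk child and is not the root.
\end{claim}
\begin{proof}
Let $u,a,b,c$ be a downward path in the trunk. Then $g(b)=6$. The vertex $u$ is white, since otherwise playing $b$ would also remove $a$. So playing $b$ turns $a$ into a blue leaf. Suppose $u$ has another trunk child $z$.

If $z$ has height $0$, playing $u$ removes $u$ and $z$ and makes $a$ cheap, in a component with blue top $a$. This gains at least $7$, which is impossible.

Otherwise let $x$ be the stem of $z$, so $g(x)=6$. By Observation \ref{obs:sibling}, playing $b$ and $x$ removes $a$, $b$, $c$, $x$ and the leaf of $x$. By Claim \ref{cl:five}, the reply $w$ to $x$ is $a$, $b$ or $c$.
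\begin{itemize}
\item If $w=a$, then $b$ and $c$ form a component, so $g(x,w)\ge10$.
\item If $w=b$, then $g(x,w)\ge15$.
\item If $w=c$, then playing $x$, $w$ and $u$ removes the five vertices above and $u$, so $g(x,w,u)\ge18$.
\end{itemize}
Each case contradicts Lemma \ref{lem:reply}(b). So $a$ is the only trunk child of $u$.

If $u$ were the root, playing $b$ would leave the two-vertex component $\{u,a\}$ and gain at least $7$.
\end{proof}

\begin{claim}\label{cl:tail}
Let $u$ have height $3$, and let $u,a,b,c$ be the downward path in the trunk. Then the reply to $b$ is $a$, and the branch of $u$ consists of these four white vertices only.
\end{claim}
\begin{proof}
We have $g(b)=6$. Let $y$ be the parent of $u$. Playing $b$ and $y$ removes $c,b,a,u,y$, so the reply $w$ is $a$, $u$ or $y$ by Claim \ref{cl:five}. If $w$ is $u$ or $y$, then $a$ is removed as well, and $g(b,w)\ge12$. Hence $w=a$.

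Any gadget attached to $u$, $a$ or $b$ would be a component of $T[b,a]$ of value $8$, $16$ or $22$, contrary to Lemma \ref{lem:reply}(b)(iii). None is attached to $c$, because $b$ is a stem.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
By Claims \ref{cl:h1}, \ref{cl:h2} and \ref{cl:h3}, the root has height at least $4$. So the trunk contains a downward path $y,u,a,b,c$ in which $y$ has height exactly $4$. By Claim \ref{cl:tail}, the reply to $b$ is $a$. These two moves remove $a$, $b$ and $c$. They gain exactly $9$, so $u$ survives as a blue leaf. By Lemma \ref{lem:reply}(b)(ii), no further trunk move can remove three more vertices. We consider the other trunk children of $y$.

\smallskip\noindent
{\bf Case (1):} $y$ has a trunk child $z$ of height $0$. Then playing $y$ removes $y$, $z$ and $u$.

\smallskip\noindent
{\bf Case (2):} $y$ has a trunk child $z$ of height $1$ or $2$. Then playing the stem of $z$ removes three vertices, by Observation \ref{obs:sibling}.

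\smallskip\noindent
{\bf Case (3):} $y$ has a second trunk child of height $3$. By Claim \ref{cl:tail}, two components of $T[y]$ are four-vertex paths in which only one end is blue. Their union $A$ has $p(A)=24$, and $S(A)\le4$ by Observation \ref{obs:path} and Lemma \ref{lem:basic}(b). Since $g(y)\ge3$ and $3+24-20=7$, this contradicts Lemma \ref{lem:reply}(a).

\smallskip\noindent
{\bf Case (4):} $u$ is the only trunk child of $y$. If $y$ has a parent $q$, then playing $q$ removes $q$, $y$ and $u$. Otherwise $T$ is a five-vertex path without cheap vertices. Then $p(T)=15$, whereas $p(T)\equiv4\pmod5$ by Lemma \ref{lem:reply}(b).

\smallskip\noindent
Every case is impossible, so the counterexample $T$ does not exist. This proves Theorem \ref{thm:value}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Conclusions}

Both bounds of the 3/5 conjecture for forests follow from one inequality on partially dominated forests. Our argument relies on the tree structure, both to define cheap vertices and to work upward from the leaves, so it does not give Versteegen's theorem for general isolate-free graphs. The computation in Lemma \ref{lem:reply}(a) and (b), however, uses only that the value is additive over components and drops by at least $3$ with each move. It would be interesting to know whether it can also shorten the proof in the general case.

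\end{document}
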